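\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\en}{\varepsilon_n}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\toP}{\stackrel{\PP}{\to}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of cube root weak convergence\\ for empirical estimators of a density level set}
\author{Claude}
\date{Autonomous unpublished manuscript}

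\begin{document}
\maketitle

\begin{abstract}
Berthet and Einmahl found the joint limit law, at scale $n^{-1/3}$, of the excess mass, minimum volume and maximum probability estimators of a convex density level set. We give a shorter proof, in which one comparison argument covers all three estimators. The geometry is reduced to the monotonicity of a family of surface measures, and the empirical process theory to a standard maximal inequality. Several of the original hypotheses are not needed. Two points that the original argument takes for granted are made explicit: the drift is locally finite, and a certain closure operation adds negligible volume. Examples show that the statement fails without either of them.
\end{abstract}

\noindent\textit{MSC:} Primary 62G05, 62G20; secondary 60F05, 60F17.\\
\textit{Keywords:} argmax, cube root asymptotics, density level set, excess mass, minimum volume set, set-indexed Wiener process.

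\tableofcontents

\section{Introduction}

\subsection{Three level set estimators}

Let $X_1,\dots,X_n$ be a sample from a law $P$ on $\RR^d$ that has a continuous density $f$ with respect to Lebesgue measure $\mu$. Let $P_n$ be the empirical measure. We are concerned with the limit law of three random sets that estimate a level set of $f$.

\head{Motivation.} A level set can be estimated without estimating $f$, by optimizing a function of $P_n$ and $\mu$ over a class of sets. For the excess mass criterion see \cite{H87,MS91,N91,P95}, and for the minimum volume criterion see \cite{D92,P97}. That literature gives rates of convergence, and limit laws for finite-dimensional parameters. Berthet and Einmahl \cite{BE} obtained limit laws for the sets themselves, building on the differentiation of sets in \cite{K07} and the boundary empirical processes of \cite{KW08,EK11}. Our purpose is to simplify the proof of their theorems. All comparisons with \cite{BE}, and all numbers quoted from it, refer to the arXiv version of June 2020.

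\head{Target level set.} For a fixed $\lambda>0$, suppose that $L=\{f\ge\lambda\}$ is compact and convex, has interior points, and has boundary $S=\{f=\lambda\}$. Put $p=P(L)$ and $v=\mu(L)$. The estimators are chosen from a class $\cA$ of closed convex sets with $L\in\cA$. The excess mass lost by using $A$ in place of $L$ is
\[
R(A)=(P-\lambda\mu)(L)-(P-\lambda\mu)(A)=\int_{A\sd L}|f-\lambda|\,d\mu .
\]

\head{Empirical level sets.} The excess mass, minimum volume and maximum probability estimators are arbitrary solutions of
\begin{align*}
L_{1,n}&\in\argmax\{P_n(A)-\lambda\mu(A):A\in\cA\},\\
L_{2,n}&\in\argmin\{\mu(A):A\in\cA,\ P_n(A)\ge p\},\\
L_{3,n}&\in\argmax\{P_n(A):A\in\cA,\ \mu(A)\le v\}.
\end{align*}
As in \cite{BE}, solutions are assumed to exist almost surely.

\subsection{Overview of the results}

After magnification by $n^{1/3}$ in the direction normal to $S$, the set $L_{1,n}\sd L$ converges to the maximizer of a Wiener process with drift. The sets $L_{2,n}\sd L$ and $L_{3,n}\sd L$ both converge to its maximizer among \emph{balanced} sets, whose inner and outer parts have equal measure.

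\head{One comparison for three estimators.} In \cite{BE} the constrained problems are turned into excess mass problems with equality constraints. This requires a fourth estimator, a one-parameter subfamily of $\cA$, several auxiliary classes, and a separate argument for $L_{2,n}$. We keep the inequalities instead. Each constrained estimator has \emph{at least the empirical mass and at most the volume} of every set that meets its constraint exactly. Together, the two inequalities say that it has at least as much empirical excess mass, which gives the rate and optimality in the limit. Separately, they bound its imbalance from below and from above, which forces the limit to be balanced.

\head{The other ingredients.} The surface measures of the parallel bodies of $L$ increase with the signed distance. This replaces the general Steiner formula. One maximal inequality gives both the rate and the equicontinuity, so we do not invoke the central limit theorems of \cite{EK11}. The limit process inherits its continuity and its decay at infinity from the empirical process, by Fatou's lemma. It therefore needs neither hypotheses nor a peeling argument of its own. Finally, a single coupling serves all scales, so no diagonal selection is needed.

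\head{Earlier ideas.} The framework, the limit objects and the use of excess mass in the constrained problems are due to \cite{BE}. The scheme of peeling, local convergence and argmax is that of Kim and Pollard \cite{KP90}; for argmax theorems over varying sets see Cox \cite{Cox}. Convergence in total variation of the magnified volume is due to Khmaladze and Weil \cite{KW08}. Our proof of it localizes the classical projection argument for the monotonicity of perimeter. The passage from finite nets to a local functional limit is standard, and is also used in \cite{EK11}.

\head{Organization.} The assumptions are collected in Section 2. Section 3 states the results and compares them with \cite{BE}. Section 4 contains the proofs.

\section{Setup, notation and assumptions}

Throughout, $\en=n^{-1/3}$. For nonmeasurable quantities, $\PP$ and $\EE$ denote outer probability and outer expectation. An infimum over the empty set is $+\infty$.

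\subsection{The geometrical framework and condition $H_1$}

\head{The magnification map.} Let $s(x)$ be the signed distance from $x$ to $S$, negative inside $L$, and let $S^r=\{|s|\le r\}$. Let $\Nor$ be the set of pairs $(\pi,u)$ with $\pi\in S$ and $u$ an outer unit normal to $L$ at $\pi$. Let $\cN$ be the $\mu$-null set consisting of the points with several nearest points on $S$ and the points of $S$ with several normals. For $x\notin\cN$ we have $x=\Pi(x)+s(x)u(x)$, where $\Pi(x)$ is the nearest point on $S$ and $(\Pi(x),u(x))\in\Nor$. The map
\[
\tau_\varepsilon(x)=(\Pi(x),u(x),s(x)/\varepsilon),\qquad x\notin\cN,
\]
is injective. When it is applied to a set, the points of $\cN$ are discarded. We write
\[
T_nA=\tau_{\en}(A\sd L),\qquad \psi_n(B)=\tau_{\en}^{-1}(B)\sd L .
\]
Thus $\psi_n(T_nA)=A$ up to a subset of $\cN$.

\head{The cylinder space.} Let $\nu$ be the surface measure $\mathcal H^{d-1}$ on $S$. Almost every point of $S$ has a single normal, so $\nu$ is also a measure on $\Nor$, of total mass $s_\lambda=\mathcal H^{d-1}(S)$. On $\Sigma=\Nor\times\RR$ put
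\[
M=\nu\times ds,\qquad d_M(B,B')=M(B\sd B')^{1/2},\qquad \Sigma_c=\Nor\times[-c,c].
\]

\head{The limiting class.} Let $\cA^r=\{A\in\cA:A\sd L\subset S^r\}$. Let $\cB_c$ consist of the Borel sets $B\subset\Sigma_c$ for which $d_M(T_nA_n,B)\to0$ for some sequence $A_n\in\cA^{c\en}$. One representative is kept for each class of sets at distance zero, so that $d_M$ is a metric on $\cB=\bigcup_c\cB_c$. Note that $\emptyset=T_nL$ belongs to every $\cB_c$. We assume that, for every $c>0$,
\begin{equation}\label{unif}
\cB_c\text{ is compact}\quad\text{and}\quad
\sup_{A\in\cA^{c\en}}\ \inf_{B\in\cB_c}d_M(T_nA,B)\to0 .
\end{equation}

\head{Entropy.} We assume that $\cA$ is pointwise measurable: each member is a pointwise limit of sets from a fixed countable subclass. Let $N_n(x)$ be the least number of brackets $[C,C']$ with $P(C'\setminus C)\le x^2\en$ that cover $\{A\sd L:A\in\cA^{\en}\}$. We assume that
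\begin{equation}\label{ent}
\cA\text{ is a VC class}\qquad\text{or}\qquad
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\int_0^\delta\sqrt{\log N_n(x)}\,dx=0 .
\end{equation}
The assumptions of this subsection form condition $H_1$.

\subsection{Condition $H_2$}

Condition $H_2$ consists of \eqref{mass}--\eqref{margin} below. Let $r(A)$ be the Hausdorff distance between $A$ and $L$.

\head{Excess risk.} For every $\delta>0$,
\begin{equation}\label{mass}
\inf\{R(A):A\in\cA,\ r(A)\ge\delta\}>0 .
\end{equation}

\head{The drift measure.} There are measurable functions $f'_+,f'_-\ge0$ on $S$ such that
\begin{equation}\label{der}
\int_{S^\varepsilon}\bigl|f(x)-\lambda+s(x)f'_\pm(\Pi(x))\bigr|\,d\mu(x)=o(\varepsilon^2),\qquad\varepsilon\downarrow0 .
\end{equation}
Here and below, $f'_\pm$ means $f'_+$ where $s>0$ and $f'_-$ where $s\le0$. The drift is the measure
\[
dD=k\,dM,\qquad k(\pi,u,s)=|s|f'_\pm(\pi).
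\]
We take it to be finite on each $\Sigma_c$. This is automatic on the outer half of the cylinder, and on the inner half it means that
\begin{equation}\label{int}
\int_S f'_-\,d\nu<\infty .
\end{equation}

\head{Local excess risk.} For some $\eta_0>0$ and all $A\in\cA$ with $r(A)$ small enough,
\begin{equation}\label{margin}
\int_{A\sd L}|s(x)|\min(f'_+,f'_-)(\Pi(x))\,d\mu(x)\ge\eta_0\,r(A)^2 .
\end{equation}

\section{Main results}

\subsection{Convergence of the excess mass set estimator}

Let $W$ be a centered Gaussian process on $\cB$ with covariance $M(B\cap B')$, and put
\[
Y(B)=\sqrt\lambda\,W(B)-D(B).
\]
The imbalance of a set $B$, and the class of balanced sets, are
\[
V(B)=M(B\cap\{s>0\})-M(B\cap\{s\le0\}),\qquad \cB^*=\{B\in\cB:V(B)=0\}.
\]

\begin{proposition}\label{prop}
Under $H_1$ and $H_2$, $W$ has a version that is continuous on every $\cB_c$. For this version, almost surely, $Y$ has exactly one maximizer $Z(\cB)$ over $\cB$ and exactly one maximizer $Z(\cB^*)$ over $\cB^*$.
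\end{proposition}

\begin{theorem}\label{th1}
Assume $H_1$ and $H_2$. One can construct on a single probability space such a process $W$ and, for each $n$, a sample $X_{n,1},\dots,X_{n,n}$ from $P$, so that for $j=1$, $Z=Z(\cB)$ and every choice of $L_{j,n}$,
\begin{equation}\label{concl}
\begin{gathered}
M(T_nL_{j,n}\sd Z)\toP0,\\
n^{1/3}\mu(L_{j,n}\sd\psi_n(Z))\toP0,\qquad
n^{1/3}P(L_{j,n}\sd\psi_n(Z))\toP0 .
\end{gathered}
\end{equation}
\end{theorem}

\subsection{Convergence of the minimum volume set and the maximum probability set estimators}

Let $\cA_v$, $\cA_p$ and $\hat\cA_n$ be the subclasses of $\cA$ on which, respectively, $\mu(A)=v$, $P(A)=p$ and $P_n(A)=\lceil np\rceil/n$. The following are conditions (3.4), (3.5) and (3.8) of \cite{BE}. For every $c>0$,
\begin{align}
\sup_{B\in\cB^*\cap\cB_c}\ \inf_{A\in\cA_v\cap\cA^{c\en}}d_M(T_nA,B)&\to0,\label{dv}\\
\sup_{B\in\cB^*\cap\cB_c}\ \inf_{A\in\cA_p\cap\cA^{c\en}}d_M(T_nA,B)&\to0,\label{dp}\\
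\sup_{A\in\cA_p\cap\cA^{c\en}}\ \inf_{A'\in\hat\cA_n\cap\cA^{c\en}}d_M(T_nA,T_nA')&\toP0.\label{clo}
\end{align}

\begin{theorem}\label{th2}
Assume $H_1$ and $H_2$, and let $Z=Z(\cB^*)$ on the probability space of Theorem~\ref{th1}. If \eqref{dp} and \eqref{clo} hold, then \eqref{concl} holds for every choice of $L_{2,n}$. If \eqref{dv} holds, then \eqref{concl} holds for every choice of $L_{3,n}$.
\end{theorem}

The triangle inequality then shows that these two estimators are asymptotically equivalent.

\begin{corollary}
Under $H_1$, $H_2$ and \eqref{dv}--\eqref{clo}, each of $M(\tau_{\en}(L_{2,n}\sd L_{3,n}))$, $n^{1/3}\mu(L_{2,n}\sd L_{3,n})$ and $n^{1/3}P(L_{2,n}\sd L_{3,n})$ tends to zero in probability.
\end{corollary}

\subsection{Discussion and examples}

These are Proposition 3.1, Theorems 3.1 and 3.2 and Corollary 3.1 of \cite{BE}. The versions of the limit sets no longer depend on $n$. We have dropped the following hypotheses of \cite{BE}:
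\begin{itemize}
\item the global rate (2.8) and the nesting condition (2.11);
\item the entropy, VC and measurability conditions on $\cB$;
\item the bounds (2.16) and (3.2) on the limit process;
\item the one-parameter subfamily (3.6)--(3.7), and the requirement $P_n(L_{2,n})=\lceil np\rceil/n$.
\end{itemize}
In two other respects our formulation differs from the literal wording of \cite{BE}. Both changes are necessary, as we now show. The examples play no part in the proofs.

\head{The closure.} In place of $\psi_n(B)$, \cite{BE} uses the closure $\varphi_n(B)$ of $\psi_n(B)\setminus\cN$, and its proof treats the two as having the same volume. Since $f$ is bounded near $L$, the triangle inequality and \eqref{concl} show that the last two limits in \eqref{concl} hold for $\varphi_n$ \emph{if and only if}
\[
n^{1/3}\mu(\varphi_n(Z)\setminus\psi_n(Z))\toP0 .
\]
So the original wording follows whenever taking the closure adds a null set.

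For arbitrary representatives it can fail. Take $d=1$, let $\cA$ be the compact intervals, and let $f$ be smooth with nonzero slope at both ends of $L$. Put $c(B)=\inf\{c:B\in\cB_c\}$, and add to each limit set $B$ the points of $\Nor\times(0,c(B)]$ of rational height. The class $\cB$ is still VC. With positive probability $Z(\cB)$ moves both endpoints inwards, and then the closure adds length $2c(Z)\en$.

\head{Finiteness of the drift.} Condition \eqref{int} is part of display (4.3) in \cite{BE}, where it is presented as a consequence of \eqref{der} and then used. It does hold if $f'_-$ is bounded or equal to $f'_+$, but it does not follow in general.

Let $L=[0,1]^2$, and let $\rho(\pi)$ be the distance from $\pi\in S$ to the nearest vertex. Put $f'_+=1$ and $f'_-=1/(\rho\log(1/\rho))$, with the value $1$ at the vertices. Set $f=\lambda+|s|f'_-(\Pi)$ on $L$ and $f=\max(\lambda-s,0)$ elsewhere. On $L$ we have $|s|\le\rho(\Pi)$, so $f$ is continuous and $\int_L(f-\lambda)\,d\mu<1$. Hence $f$ is a density for a suitable $\lambda>0$. Now \eqref{der} holds and \eqref{int} fails.

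The theorem itself can fail for this $f$. Let $\cA$ consist of the closed sets $A_{a,b}$, $0\le a\le1/10$, $b\ge0$, obtained from $[0,1+a]\times[0,1+b]$ by cutting off the triangle with vertices $(0,0)$, $(0,\alpha)$ and $(1/\log(1/\alpha),0)$. Here $\alpha$ is the largest power of $2$ not exceeding $a$, and nothing is cut off if $a=0$. The triangle has area $o(a)$ and lies in $S^a$, so it disappears in the limit. A limit set $B$ is therefore a pair of strips, of heights $a$ and $b$, over the right and top sides of $L$. We have $c(B)^2=2D(B)=a^2+b^2$ and $r(A_{a,b})^2=a^2+b^2$. From these formulas and Doob's inequality one checks conditions $H_1$, $H_2$ and (3.2) of \cite{BE}, in the VC case.

The height $a$ of $Z(\cB)$ maximizes a Brownian motion with parabolic drift over $[0,\infty)$, so it is almost surely positive. On the other hand, integration over the rectangle $[\alpha,1/(2\log(1/\alpha))]\times[0,\alpha/2]$ shows that $R(A_{a,b})/a^2\to\infty$ as $a\downarrow0$, uniformly in $b$. Lemmas \ref{max} and \ref{rate} below do not use \eqref{int}. Since $L_{1,n}$ has at least the empirical excess mass of $L$, they give $R(L_{1,n})=O_\PP(\en^2)$. So the parameter $a$ of $L_{1,n}$ is $o_\PP(\en)$, and the first limit in \eqref{concl} fails under every coupling.

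\section{Proofs}

Conditions $H_1$ and $H_2$ are in force. The local empirical process and the local criterion are
\begin{align*}
w_n(A)&=n^{2/3}(P_n-P)(1_A-1_L),\\
Y_n(A)&=n^{2/3}(P_n-\lambda\mu)(1_A-1_L)=w_n(A)-n^{2/3}R(A).
\end{align*}
We use the coarea formula \cite{EG92}, the continuity of surface area on convex bodies \cite{S93}, and the following three general facts.

\head{(F1)} Let $\mathcal G$ be a class of measurable functions with $|g|\le1_E$ and $Pg^2<\delta^2a$, where $a=P(E)>0$ and $0<\delta<1$. Then, with a universal constant $K$,
\[
\EE\sup_{g\in\mathcal G}\sqrt n\,|(P_n-P)g|\le K\sqrt a\,J(\delta)\Bigl(1+\frac{J(\delta)}{\delta^2\sqrt{na}}\Bigr),
\qquad J(\delta)=\int_0^\delta\sqrt{1+\log N(x)}\,dx .
\]
Here $N(x)$ may be the $L^2(P)$ bracketing number of $\mathcal G$ at size $x\sqrt a$ \cite[Lemma 3.4.2]{VW96}. If $\mathcal G$ is pointwise measurable, it may instead be the supremum, over finitely supported laws $Q$, of the $L^2(Q)$ covering numbers at radius $x\sqrt{Q(E)}$ \cite[Theorem 2.1]{VW11}.

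\head{(F2)} For an absolutely continuous law $P$, we have $P_n\to P$ uniformly over the closed convex sets, almost surely \cite{R62}.

\head{(F3)} A continuous Gaussian process on a compact metric space, whose increments between distinct points have positive variance, almost surely has only one maximizer \cite[Lemma 2.6]{KP90}.

\subsection{Distances, measures and drift}

\begin{lemma}\label{geo}
Let $c>0$. Then $D(\Sigma_c)<\infty$. As $\varepsilon\downarrow0$, uniformly over Borel sets $B\subset\Sigma_c$ and with $C=\tau_\varepsilon^{-1}(B)$,
\[
\frac{\mu(C)}\varepsilon\to M(B),\qquad
\frac{P(C)}\varepsilon\to\lambda M(B),\qquad
\frac1{\varepsilon^2}\int_C|f-\lambda|\,d\mu\to D(B).
\]
\end{lemma}

\begin{proof}
The signed distance satisfies $s(y)=\max_{(\pi,u)\in\Nor}\langle y-\pi,u\rangle$, so the sets $L_t=\{s\le t\}$ are closed and convex. Define measures on $\Nor$ by
\[
\nu_t(E)=\mathcal H^{d-1}\{x\notin\cN:\ s(x)=t,\ (\Pi(x),u(x))\in E\},\qquad t\in\RR .
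\]
Then $\nu_0=\nu$. Since $|\nabla s|=1$ almost everywhere, the coarea formula shows that the measure $m_\varepsilon=\varepsilon^{-1}\mu\circ\tau_\varepsilon^{-1}$ equals $\nu_{\varepsilon s}(d\pi,du)\,ds$.

\emph{The measures $\nu_t$ increase with $t$.} Let $t<t'$, and let $x=\pi+tu$ be a point of the set defining $\nu_t(E)$. Then $x'=\pi+t'u$ belongs to the set defining $\nu_{t'}(E)$. This is clear for $t'>0$. For $t'\le0$ it holds because the ball of radius $|t|$ about $x$ lies in $L$ and touches $S$ at $\pi$. Moreover, $x$ is the point of $L_t$ nearest to $x'$, because $x\in L_t\subset\{y:\langle y-\pi,u\rangle\le t\}$. Projection onto a convex set is $1$-Lipschitz and so does not increase $\mathcal H^{d-1}$. Hence $\nu_t(E)\le\nu_{t'}(E)$.

It follows that the variation measure $|m_\varepsilon-M|$ decreases as $\varepsilon\downarrow0$, and that
\[
|m_\varepsilon-M|(\Sigma_c)=\int_{-c}^c|\nu_{\varepsilon s}(\Nor)-s_\lambda|\,ds\to0 .
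\]
Indeed, since $\mu(\cN)=0$, the mass $\nu_t(\Nor)$ is the surface area of $L_t$ for almost every $t$ near $0$, and this area tends to $s_\lambda$ as $t\to0$. This proves the first limit. The second follows because $f\to\lambda$ uniformly on $S^{c\varepsilon}$.

For the drift, fix a small $\varepsilon_0$. On $\Sigma_c\cap\{s>0\}$ we have $M\le m_{\varepsilon_0}$, and $k$ is $m_{\varepsilon_0}$-integrable there by \eqref{der}. On $\Sigma_c\cap\{s\le0\}$ we have $m_{\varepsilon_0}\le M$, and $k$ is $M$-integrable there by \eqref{int}. So $k$ is integrable on $\Sigma_c$ for both measures. For $\varepsilon\le\varepsilon_0$ and $K>0$,
\[
\int_{\Sigma_c}k\,d|m_\varepsilon-M|\le K\,|m_\varepsilon-M|(\Sigma_c)+\int_{\Sigma_c\cap\{k>K\}}k\,d|m_{\varepsilon_0}-M| .
\]
Hence the left side tends to $0$. Finally, \eqref{der} gives $\varepsilon^{-2}\int_C|f-\lambda|\,d\mu=\int_Bk\,dm_\varepsilon+o(1)$, uniformly in $B$.
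\end{proof}

In particular $a_r:=P(S^r)\sim2\lambda s_\lambda r$ as $r\downarrow0$. Also, $D$ and $V$ are uniformly $d_M$-continuous on the Borel subsets of $\Sigma_c$, being integrals of $M$-integrable functions.

\subsection{Concentration lemmas}

Define the modulus
\[
\omega_n(c,\delta)=\sup\{|w_n(A)-w_n(A')|:A,A'\in\cA^{c\en},\ d_M(T_nA,T_nA')\le\delta\}.
\]

\begin{lemma}\label{max}
{\rm(i)} There are constants $K,r_0>0$ such that $\EE\sup_{A\in\cA^{c\en}}|w_n(A)|\le K\sqrt c$ whenever $1\le c\le r_0/\en$.

{\rm(ii)} For every $c>0$, $\lim_{\delta\downarrow0}\limsup_n\EE\,\omega_n(c,\delta)=0$.
\end{lemma}

\begin{proof}
We apply (F1), with $E=S^r$, to the class $\mathcal G_{r,\delta}$ of functions $g=\frac12(1_A-1_{A'})$ with $A,A'\in\cA^r$ and $Pg^2<\delta^2a_r$. We first check that the entropy integral can be bounded by some $J_r(\delta)$ with
\begin{equation}\label{J}
\limsup_{r\downarrow0}J_r(1)<\infty,\qquad\lim_{\delta\downarrow0}\limsup_{r\downarrow0}J_r(\delta)=0 .
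\end{equation}

In the bracketing case, use \eqref{ent} at the sample size $m=\lfloor r^{-3}\rfloor$. For small $r$ we have $r\le\varepsilon_m\le2r$, so $\cA^r\subset\cA^{\varepsilon_m}$ and $a_r>\kappa^2\varepsilon_m$ for a constant $\kappa>0$. The function $1_A-1_L$ equals $1_{A\sd L}$ outside $L$ and $-1_{A\sd L}$ inside, so a bracket for $A\sd L$ gives one of the same size for $1_A-1_L$. Thus $N(x)\le N_m(\kappa x)^2$. This gives the second part of \eqref{J}, and the first follows because the integrand is nonincreasing.

In the VC case, enlarge $\mathcal G_{r,\delta}$ to all $g=\frac12(1_A-1_{A'})1_{S^r}$ with $A,A'\in\cA$ and $Pg^2<\delta^2a_r$. This class is pointwise measurable, by dominated convergence. The $L^2$ covering numbers of a VC class are at most $(K/x)^K$ for $0<x<1$, uniformly over all laws \cite[Theorem 2.6.4]{VW96}. Applied to $Q(\,\cdot\mid S^r)$, this gives a bound of the same form for $N(x)$, free of $r$. So \eqref{J} holds again.

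Now put $r=c\en$, and note that
\[
w_n(A)-w_n(A')=2\en^{-1/2}\sqrt n\,(P_n-P)g .
\]
For (i), take $A'=L$ and $\delta=3/4$, which is allowed since $Pg^2\le a_r/4$. For $\en\le r\le r_0$ with $r_0$ small, the quantities $J_r(1)$, $a_r/(c\en)$ and $1/(na_r)$ are bounded, so (F1) gives the claim.

For (ii), Lemma \ref{geo} shows that $d_M(T_nA,T_nA')\le\delta$ implies $P(A\sd A')\le\en(\lambda\delta^2+o(1))$. So for large $n$ these pairs give functions in $\mathcal G_{r,\delta'}$, where $\delta'=\delta/\sqrt{cs_\lambda}$. Since $na_r\to\infty$, (F1) and \eqref{J} give the claim.
\end{proof}

Let $\Omega_n(c)$ be the event that $Y_n(A)\ge-1$ for some $A\in\cA\setminus\cA^{c\en}$.

\begin{lemma}\label{rate}
As $c\to\infty$, $h(c):=\limsup_n\PP(\Omega_n(c))\to0$.
\end{lemma}

\begin{proof}
First, $A\sd L\subset S^{r(A)}$, as in \cite[Lemma 4.5]{BE}. This is clear for points of $A\setminus L$. If $x\in L\setminus A$, choose a unit vector $u$ with $\langle y-x,u\rangle\le0$ for all $y\in A$. The point $x+|s(x)|u$ lies in $L$ and is at distance at least $|s(x)|$ from $A$, so $|s(x)|\le r(A)$.

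Consequently \eqref{der} and \eqref{margin} give $R(A)\ge\eta\,r(A)^2$ for $r(A)\le r_0$, with $\eta=\eta_0/2$, after decreasing $r_0$ if necessary. By \eqref{mass} and (F2), the supremum of $Y_n$ over $\{r(A)>r_0\}$ tends to $-\infty$ in probability.

Every remaining $A\notin\cA^{c\en}$ lies in one of the shells
\[
2^ic\en<r(A)\le\min(2^{i+1}c\en,r_0),\qquad i\ge0 .
\]
For large $c$, the inequality $Y_n(A)\ge-1$ on the $i$th shell forces $w_n(A)\ge\eta4^ic^2/2$. By Lemma \ref{max}(i) and Markov's inequality,
\[
h(c)\le\sum_{i\ge0}\frac{2K(2^{i+1}c)^{1/2}}{\eta\,4^ic^2}=O(c^{-3/2}).\qedhere
\]
\end{proof}

\subsection{Processes on the cylinder space}

From now on $c$ is a positive integer. Choose $B_1,B_2,\ldots\in\cB$ containing a dense subset of every $\cB_c$. For each $i$ choose $A_{i,n}\in\cA^{c_i\en}$ with $d_M(T_nA_{i,n},B_i)\to0$, where $c_i$ is the least $c$ such that $B_i\in\cB_c$.

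\begin{lemma}\label{couple}
The samples and a version of $W$ that is continuous on every $\cB_c$ can be constructed on one space so that $Y_n(A_{i,n})\to Y(B_i)$ almost surely for each $i$, and so that the following holds. For every $c$ and every sequence $\delta_n\to0$, uniformly over $A\in\cA^{c\en}$ and $B\in\cB_c$ with $d_M(T_nA,B)\le\delta_n$,
\begin{align}
Y_n(A)&=Y(B)+o_\PP(1),\label{aY}\\
n^{1/3}(\mu(A)-\mu(L))&=V(B)+o(1),\label{aV}\\
n^{1/3}(P_n(A)-P_n(L))&=\lambda V(B)+o_\PP(1).\label{aP}
\end{align}
\end{lemma}

\begin{proof}
Each $w_n(A_{i,n})$ is a sum of $n$ independent centered terms bounded by $2\en$. By Lemma \ref{geo},
\[
\mathrm{Cov}(w_n(A_{i,n}),w_n(A_{l,n}))=\en^{-1}P\bigl((A_{i,n}\sd L)\cap(A_{l,n}\sd L)\bigr)+O(\en)\to\lambda M(B_i\cap B_l).
\]
Lindeberg's theorem shows that $\xi_n=(w_n(A_{i,n}))_i$ converges in law to $(\sqrt\lambda\,W(B_i))_i$ in the Polish space $\RR^{\mathbb N}$. By Skorokhod's theorem we may take the convergence to be almost sure. We then draw the $n$th sample from its conditional law given $\xi_n$. Measurable majorants pull back to the new space, so Lemmas \ref{max} and \ref{rate} remain valid there.

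Fatou's lemma gives
\[
\sqrt\lambda\,\EE\sup\{|W(B_i)-W(B_l)|:B_i,B_l\in\cB_c,\ d_M(B_i,B_l)<\delta\}\le\limsup_n\EE\,\omega_n(c,\delta).
\]
By Lemma \ref{max}(ii), almost surely $W$ is uniformly continuous on $\{B_i\}\cap\cB_c$ for every $c$. Its continuous extensions to the sets $\cB_c$ are consistent, and they define the required version.

Fix $\delta>0$ and a finite $\delta$-net $\{B_i:i\in I\}$ of $\cB_c$, contained in $\cB_c$. For large $n$, each pair $(A,B)$ in the statement has an $i\in I$ with $d_M(B,B_i)\le\delta$ and $d_M(T_nA,T_nA_{i,n})\le2\delta$. Hence
\begin{align*}
|w_n(A)-\sqrt\lambda\,W(B)|\le{}&\omega_n(c,2\delta)+\max_{i\in I}|w_n(A_{i,n})-\sqrt\lambda\,W(B_i)|\\
&+\sqrt\lambda\sup\{|W(B')-W(B'')|:B',B''\in\cB_c,\ d_M(B',B'')\le\delta\}.
\end{align*}
Letting $n\to\infty$ and then $\delta\downarrow0$ shows that the left side is $o_\PP(1)$ uniformly.

Lemma \ref{geo} and the uniform continuity of $D$ and $V$ give $n^{2/3}R(A)=D(B)+o(1)$ and \eqref{aV}. This proves \eqref{aY}, and also $Y_n(A_{i,n})\to Y(B_i)$ almost surely. Finally, \eqref{aP} follows from the identity
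\[
n^{1/3}(P_n(A)-P_n(L))=\lambda n^{1/3}(\mu(A)-\mu(L))+\en Y_n(A),
\]
since $Y$ is bounded on $\cB_c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
If $B_i\notin\cB_c$, then \eqref{unif} implies that $A_{i,n}\notin\cA^{c\en}$ for all large $n$. So, almost surely, if $Y(B_i)>-1$ for some such $i$, then $\Omega_n(c)$ occurs for all large $n$. Since $\cB_c$ is closed and $Y$ is continuous on every $\cB_{c'}$, Fatou's lemma yields
\begin{equation}\label{tail}
\PP\bigl(Y(B)>-1\text{ for some }B\in\cB\setminus\cB_c\bigr)\le h(c).
\end{equation}
Now $h(c)\to0$, $Y(\emptyset)=0$ and $\emptyset\in\cB^*$. Hence almost surely there is a $c$ for which maximizing $Y$ over $\cB$ or $\cB^*$ amounts to maximizing it over the compact set $\cB_c$ or $\cB^*\cap\cB_c$. The maxima are therefore attained. Uniqueness follows from (F3) on these countably many compact sets, since $\mathrm{Var}(W(B)-W(B'))=d_M(B,B')^2$.
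\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

We work on the space of Lemma \ref{couple}. Let $\mathcal K=\cB$ if $j=1$ and $\mathcal K=\cB^*$ if $j=2,3$, and put $Z=Z(\mathcal K)$. Call $A$ a \emph{competitor} if
\[
A\in\cA\ \ (j=1),\qquad A\in\hat\cA_n\ \ (j=2),\qquad A\in\cA_v\ \ (j=3).
\]
Every competitor is feasible for the $j$th problem. For $j=2,3$, the constraint and the optimality of $L_{j,n}$ give, for every competitor $A$,
\begin{equation}\label{dom}
\mu(L_{j,n})\le\mu(A)\qquad\text{and}\qquad P_n(L_{j,n})\ge P_n(A).
\end{equation}
(For $j=2$ we use that $nP_n$ is integer valued.) So in all three cases
\begin{equation}\label{opt}
Y_n(L_{j,n})\ge Y_n(A)\qquad\text{for every competitor }A.
\end{equation}

Fix $c$. There are numbers $\delta_n\to0$ with the following two properties.
\begin{itemize}
\item[(a)] For each $A\in\cA^{c\en}$ there is a $B\in\cB_c$ with $d_M(T_nA,B)\le\delta_n$.
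\item[(b)] With probability tending to one, for each $B\in\mathcal K\cap\cB_c$ there is a competitor $A\in\cA^{c\en}$ with $d_M(T_nA,B)\le\delta_n$.
\end{itemize}
Property (a) is \eqref{unif}. Property (b) follows from the definition and compactness of $\cB_c$ if $j=1$, from \eqref{dp} and \eqref{clo} if $j=2$, and from \eqref{dv} if $j=3$.

\head{Localization.} Take $B=\emptyset$ in (b). By \eqref{aY} and \eqref{opt}, $Y_n(L_{j,n})\ge-1$ with probability tending to one. By Lemma \ref{rate} and \eqref{tail}, outside an event of probability at most $2h(c)+o(1)$ we then have
\begin{equation}\label{loc}
L_{j,n}\in\cA^{c\en}\qquad\text{and}\qquad Z\in\cB_c .
\end{equation}

\head{Comparison.} On \eqref{loc}, use (a) and (b) to choose $\hat B\in\cB_c$ and a competitor $A\in\cA^{c\en}$ with
\[
d_M(T_nL_{j,n},\hat B)\le\delta_n,\qquad d_M(T_nA,Z)\le\delta_n .
\]
Apply Lemma \ref{couple} to these two pairs. From \eqref{opt} and \eqref{aY} we get $Y(\hat B)\ge Y(Z)-o_\PP(1)$. If $j=2,3$, then $V(Z)=0$. The first inequality in \eqref{dom} and \eqref{aV} then give $V(\hat B)\le o(1)$, while the second inequality and \eqref{aP} give $V(\hat B)\ge-o_\PP(1)$. So for each $\beta>0$, apart from a further event of probability $o(1)$, $\hat B$ belongs to
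\[
\mathcal Z_\beta=\{B\in\cB_c:\ Y(B)\ge Y(Z)-\beta,\ |V(B)|\le\beta\},
\]
where the condition on $V$ is omitted if $j=1$.

\head{Conclusion.} On $\{Z\in\cB_c\}$, the compact sets $\mathcal Z_\beta$ decrease to $\{Z\}$ as $\beta\downarrow0$, by Proposition~\ref{prop}. Hence their diameters tend to zero almost surely on this event. These diameters are measurable, being upper semicontinuous functions of $Y|_{\cB_c}$ and $Y(Z)$. For every $\gamma>0$ we have shown that
\[
\limsup_n\PP\bigl(d_M(T_nL_{j,n},Z)>2\gamma\bigr)\le2h(c)+\PP(Z\in\cB_c,\ \operatorname{diam}\mathcal Z_\beta>\gamma).
\]
Letting $\beta\downarrow0$ and then $c\to\infty$ proves the first limit in \eqref{concl}.

Finally, on \eqref{loc} the set $B=T_nL_{j,n}\sd Z$ lies in $\Sigma_c$, and $L_{j,n}\sd\psi_n(Z)$ equals $\tau_{\en}^{-1}(B)$ up to a subset of $\cN$. By Lemma \ref{geo}, the other two quantities in \eqref{concl} equal $M(B)+o(1)$ and $\lambda M(B)+o(1)$ there. Since $c$ is arbitrary, they too tend to zero in probability. \qed

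\end{document}
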